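\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title[Limit currents without boundary terms]{Limit currents of holomorphic maps without boundary terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Burns and Sibony which produces positive $dd^c$-closed currents from a holomorphic map to a compact K\"ahler manifold. Subtracting the test form from a power of the K\"ahler form makes it positive, and the boundary term which earlier arguments estimate or compute can then be discarded. What remains is the chain rule and one integration by parts.
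\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\phi: X \rightarrow Y$ be a holomorphic map from a $k$-dimensional complex manifold to a compact K\"ahler manifold $(Y,\omega)$. One way to study the distribution of its values is to push forward larger and larger pieces of $X$, normalize, and pass to a limit current on $Y$. The method goes back to Ahlfors when $X = \CC$. For $k>1$, criteria for the limit to be $d$-closed are due to de Th\'elin \cite{hdt} and to Burns and Sibony \cite{bs}. Our subject is the main theorem of \cite{bs}, a criterion for the limit to be $dd^c$-closed.

Suppose $X$ carries a continuous exhaustion $\sigma: X \rightarrow [0,R)$, $0 < R \leq +\infty$, with $\tau = \log\sigma$ plurisubharmonic (p.s.h.). Thus $B_r = \{\sigma < r\}$ is relatively compact for $r<R$. Fix $j$ with $1 \leq j \leq k$, and put
$$u_r = \log^+\frac{r}{\sigma}, \qquad \Theta = (dd^c\tau)^{k-j}, \qquad \text{where } d^c = \frac{i}{2\pi}(\bar\partial - \partial).$$
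The currents in question act on $(j,j)$-forms $\varphi$ on $Y$ by
\begin{equation}
\label{eqn:S}
S_r(\varphi) = \int_X u_r\, \Theta \wedge \phi^*(\varphi).
\end{equation}

\begin{definition}[\cite{bs}]
The characteristic functions of $\phi$ are
$$t_p(r) = \int_{B_r} (dd^c\tau)^{k-p} \wedge \phi^*(\omega^p), \qquad T_p(r) = \int_0^r t_p(s)\,\frac{ds}{s},$$
and its $dd^c$-\emph{mass ratio} in degree $j$ is $J_j(r) = t_{j-1}(r)/T_j(r)$.
\end{definition}

Since $u_r = \int_0^r \one_{B_s}\, ds/s$, the mass $c_r = S_r(\omega^j)$ equals $T_j(r)$. We consider only radii with $c_r > 0$, so that $S_r/c_r$ is defined. The statement below combines the Main Theorem of the introduction of \cite{bs} with the estimate in Theorem 3.2 there.

\vskip 2mm
\noindent {\bf Main Theorem \ref{thm:main}} (Burns--Sibony). \emph{Every bounded $(j-1,j-1)$-form $\psi$ on $Y$ satisfies
$$\frac{1}{c_r}\,|\langle dd^c S_r, \psi\rangle| \leq 2\,\|\psi\|_\infty\, J_j(r).$$
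Consequently, along any sequence with $J_j(r_\ell) \rightarrow 0$ these pairings tend to $0$, and each cluster point of $S_{r_\ell}/c_{r_\ell}$ is a positive $dd^c$-closed current of mass $1$ supported on $\overline{\phi(X)}$.}
\vskip 2mm

The difficulty is that $u_r$ has a corner along $\partial B_r$, which contributes a boundary term to $dd^c S_r$. Burns and Sibony round off the corner, apply the chain rule, and bound the two resulting terms in absolute value. One of them has size $1/\delta$ on a shell of width $\delta$. Most of their proof goes into controlling it, by Stokes' theorem on the shell, a mean value argument and a difference quotient. They obtain the estimate with an unspecified constant in place of $2$.

The shortest earlier arguments known to us use Jensen's formula instead. In dimension one this reads $dd^c u_r = \mu_r - \one_{B_r}dd^c\tau$, with $\mu_r$ a measure on $\partial B_r$. See Forn\ae ss--Sibony \cite{fs} and Dinh--Sibony \cite[\S 2]{ds2} for the disk, and Dinh--Sibony \cite[\S 4]{ds1} and P\u aun--Sibony \cite[\S 3]{ps} for parabolic Riemann surfaces. The counterpart in higher dimensions is Demailly's Lelong--Jensen formula \cite{jpd}. To reach the Main Theorem along these lines one constructs a boundary current, either on regular level sets or by differentiating a non-smooth p.s.h. function. One then proves that it is positive, finds its mass by a further application of Stokes' theorem, and estimates the boundary and interior terms separately.

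The proof given here does not construct the boundary term, find its mass, or estimate it. If $\psi$ is real and $\|\psi\|_\infty \leq 1$, then $\omega^{j-1} - \psi$ is positive and has the same $dd^c$ as $-\psi$. Against a positive form the troublesome term in the chain rule has a sign, so it can be dropped pointwise, before any limit is taken. This yields only an upper bound for $\langle dd^c S_r,\psi\rangle$, but an upper bound for a linear functional on the unit ball is a bound for its norm. For smooth $\tau$ the whole computation consists of (\ref{eqn:chain}) and (\ref{eqn:key}) below, and involves only smooth forms.

Section \ref{sec:proof} proves the theorem for smooth exhaustions, the basic setting of \cite{bs}. Section \ref{sec:sing} supplies the small change needed for singular ones, such as $\tau = \log\|z\|$, which occur in the applications there. Section \ref{sec:ex}, which is not needed for the proof, tests the constant and the K\"ahler hypothesis on two examples.

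\begin{remark}
Each ingredient is familiar. The smoothing of $u_r$ by a convex function is as in \cite{bs}. Dropping the second derivative of a convex function is the device behind Kato's inequality \cite{tk}. Burns and Sibony use it themselves in their theorem on positivity of intersections \cite[Theorem 3.6]{bs}, where the test function is negative from the outset. Making a form positive with the help of a power of $\omega$ is standard, as is the principle that on a compact K\"ahler manifold a $dd^c$-exact current of one sign must vanish; \emph{cf.} the proof of \cite[Proposition 2.1]{ds2}. Our contribution is the observation that, combined, these remove the analysis of the boundary term from the Main Theorem.
\end{remark}

\section{Limit currents: a one-sided estimate}
\label{sec:proof}

Throughout this section $\tau$ is smooth. For a real $(p,p)$-form $\gamma$, we write $\gamma \geq 0$ if its restriction to every complex $p$-plane in every tangent space is a non-negative multiple of the volume form (weak positivity). Holomorphic pull-back preserves this property. On $X$, the product of such a form with $k-p$ non-negative $(1,1)$-forms is non-negative. Indeed, diagonalizing the factors reduces this to products $\gamma \wedge \bigwedge_\nu i\alpha_\nu \wedge \bar\alpha_\nu$ with $(1,0)$-forms $\alpha_\nu$, and such a product is zero or has the sign of $\gamma$ on the $p$-plane $\bigcap_\nu \ker\alpha_\nu$.

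The norm $\|\cdot\|_\infty$ is the supremum norm for the K\"ahler metric. Since $\omega^p$ restricts to $p!$ times the volume form on each complex $p$-plane, a real $(p,p)$-form with $\|\psi\|_\infty \leq 1$ satisfies $\omega^p \pm \psi \geq 0$.

\begin{theorem}
\label{thm:main}
The current $dd^c S_r$ has order zero, and for every $(j-1,j-1)$-form $\psi$ on $Y$ with bounded Borel coefficients,
\begin{equation}
\label{eqn:main}
\frac{1}{c_r}\,|\langle dd^c S_r, \psi\rangle| \leq 2\,\|\psi\|_\infty\,\frac{t_{j-1}(r)}{T_j(r)}.
\end{equation}
If $J_j(r_\ell) \rightarrow 0$, then $\langle dd^c S_{r_\ell}/c_{r_\ell}, \psi\rangle \rightarrow 0$ for all such $\psi$. The sequence $S_{r_\ell}/c_{r_\ell}$ then has cluster points, and each of them is a positive $dd^c$-closed current of mass $1$ supported on $\overline{\phi(X)}$.
\end{theorem}

\begin{proof}
Let $\psi$ first be smooth, with $\|\psi\|_\infty \leq 1$. After multiplying by a constant of modulus one and taking the real part, we may assume that $\psi$ is real and $S_r(dd^c\psi) \geq 0$. Put $\gamma = \omega^{j-1} - \psi$. Then $0 \leq \gamma \leq 2\omega^{j-1}$, and $dd^c\psi = -dd^c\gamma$ because $\omega$ is closed.

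Let $\chi$ be the convolution of $\max(\cdot,0)$ with a smooth probability density supported in $[0,\delta]$. It is smooth and convex, vanishes on $(-\infty,0]$, and has $0 \leq \chi' \leq 1$. With $v = \log r - \tau$, the function $\chi(v)$ is smooth with compact support, and
\begin{equation}
\label{eqn:chain}
-dd^c\chi(v) = \chi'(v)\,dd^c\tau - \chi''(v)\,d\tau\wedge d^c\tau \;\leq\; \one_{B_r}\,dd^c\tau.
\end{equation}
Since $\Theta$ is closed, integration by parts on $X$ gives
\begin{equation}
\label{eqn:key}
\begin{aligned}
\int_X \chi(v)\,\Theta\wedge\phi^*(dd^c\psi)
&= \int_X -dd^c\chi(v)\wedge\Theta\wedge\phi^*(\gamma)\\
&\leq \int_{B_r} dd^c\tau\wedge\Theta\wedge\phi^*(\gamma)
\;\leq\; 2\,t_{j-1}(r).
\end{aligned}
\end{equation}
The first inequality uses (\ref{eqn:chain}) and $\gamma \geq 0$, and the second uses $\gamma \leq 2\omega^{j-1}$. As $\delta \rightarrow 0$, we have $\chi(v) \rightarrow u_r$ uniformly, with supports in $\overline{B_r}$. Hence $S_r(dd^c\psi) \leq 2\,t_{j-1}(r)$, which is (\ref{eqn:main}) for smooth $\psi$.

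By the Riesz representation theorem, $dd^c S_r$ is therefore a measure, with values in the bundle dual to the $(j-1,j-1)$-forms, of total variation at most $2\,t_{j-1}(r)$. Integrating against it gives (\ref{eqn:main}) for bounded Borel $\psi$.

Finally, by (\ref{eqn:S}) the currents $S_r/c_r$ are positive, of mass $1$, and supported on $\overline{\phi(X)}$. As $Y$ is compact, the set of currents with these three properties is weakly compact. If $J_j(r_\ell) \rightarrow 0$, then (\ref{eqn:main}) gives $\langle dd^c S_{r_\ell}/c_{r_\ell},\psi\rangle \rightarrow 0$. In particular every cluster point vanishes on $dd^c\psi$ for all smooth $\psi$.
\end{proof}

\begin{remark}
The radius $r$ need not be a regular value of $\sigma$, and nothing is required of the rank of $\phi$ beyond $c_r>0$. Since the constant is absolute, the estimate applies equally to sequences of maps $\phi_\ell$, as in the Brody type theorem of \cite[\S 4]{bs}.
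\end{remark}

\section{Effect of singularities of the exhaustion}
\label{sec:sing}

When $\tau$ is not smooth, products of currents are needed even to define $S_r$ and $t_{j-1}$. We use only the fact underlying their definition (\cite{bt}; see \cite[\S 2]{ds1} for this form): \emph{if $T$ is a closed positive current and $w$ is a p.s.h. function, locally integrable for the trace measure of $T$, then $dd^c w\wedge T := dd^c(wT)$ is a closed positive current.} Positivity of a current means here that it is non-negative on all test forms $\gamma \geq 0$.

Assume, then, that $\sigma$ is continuous and that the powers $(dd^c\tau)^p$, $p \leq k-j+1$, are defined inductively in this way. This is so for every continuous finite $\tau$. It is also so for $\tau = \log\|z\|$ on $\CC^k$ or on a ball, where $(dd^c\tau)^p$ has coefficients $O(\|z\|^{-2p})$ for $p<k$.

\begin{proposition}
Theorem \ref{thm:main} holds for these exhaustions as well.
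\end{proposition}

\begin{proof}
Replace $\chi(v)$ by $u_s$, with $0<s<r$. As in \cite{jpd}, observe that $u_s + \tau = \max(\tau,\log s)$ is p.s.h. and locally bounded. Thus $-dd^c(u_s\Theta) \leq dd^c\tau\wedge\Theta$. The left side is supported in the compact subset $\overline{B_s}$ of $B_r$, so in place of (\ref{eqn:chain}) we have
$$-dd^c(u_s\Theta) \leq \one_{B_r}\,dd^c\tau\wedge\Theta.$$
Pairing with $\phi^*(\gamma)$ as in (\ref{eqn:key}) gives $S_s(dd^c\psi) \leq 2\,t_{j-1}(r)$. Let $s \uparrow r$. Since $u_r$ is integrable for the trace measure of $\Theta$, dominated convergence yields $S_r(dd^c\psi) \leq 2\,t_{j-1}(r)$. The rest of the proof is unchanged.
\end{proof}

\section{Examples: the constant and the K\"ahler condition}
\label{sec:ex}

No smaller absolute constant can replace $2$ in (\ref{eqn:main}). Take for $\phi$ the inclusion $\CC \subset \PP^1$, with $\sigma = |z|$ and $j=1$. Then $t_0(r) = 1$. By the classical Jensen formula, $dd^c S_r$ is the uniform probability measure on $\{|z| = r\}$ minus the Dirac mass at $0$, and so has total variation $2$.

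The condition $d\omega = 0$ entered the proof once, in the identity $dd^c\psi = -dd^c\gamma$. Without it the estimate can fail, whatever the constant. Give $\CC^3$ the group law
$$(a,b,c)\cdot(z,w,\zeta) = (a+z,\; b+w,\; c+\zeta+aw-bz),$$
and let $Y = \ZZ[i]^3\backslash\CC^3$, a compact manifold of Iwasawa type. The forms $dz$, $dw$ and $\eta = d\zeta + w\,dz - z\,dw$ are left invariant, so
$$\omega = i\,(dz\wedge d\bar z + dw\wedge d\bar w + \eta\wedge\bar\eta)$$
is a Hermitian form on $Y$. Take $X = \CC^2$, $\sigma = \|(z,w)\|$, $j=2$, and $\phi(z,w) = [z,w,0]$. Set $\theta = \phi^*(\eta) = w\,dz - z\,dw$. Then $dd^c\tau$ is a constant multiple of $\sigma^{-4}\, i\theta\wedge\bar\theta$, so the last term of $\omega$ contributes nothing to $t_1$, and by homogeneity $t_1(r)$ is a constant times $r^2$. On the other hand, $\phi^*(dd^c\omega)$ is a non-zero constant multiple of $d\theta\wedge d\bar\theta$, hence of the Euclidean volume form. Therefore $\langle dd^c S_r,\omega\rangle$ is a non-zero constant times $r^4$, which is not $O(t_1(r))$ as $r \rightarrow +\infty$.

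\end{document}
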